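\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Pac{P_{\mathrm{ac}}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Time decay with degenerate kinetic energy]{Time-Decay Estimates for Schr\"odinger-Type Operators whose Symbol Vanishes on a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp decay estimates for $H=T(D)+V$ on $\R^n$, $n\ge2$, when $T\geq0$ vanishes quadratically on a hypersurface with at least one nonzero principal curvature at each point. The free resolvent then has a threshold singularity of infinite rank, and $H$ may have infinitely many bound states. For every real $V$ with $|V(x)|\lesssim\la x\ra^{-\beta}$, $\beta>2n+1$, we show that the low-energy part of $e^{-itH}\Pac(H)$ has $L^1\to L^\infty$ norm of exact order $|t|^{-1/2}$. No assumption on resonances or eigenvalues is needed.

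For the mixed-dispersion operator $H=(\Delta+1)^2+V$ we obtain the full estimate
\[
\|e^{-itH}\Pac(H)\|_{L^1\to L^\infty}\lesssim |t|^{-n/4}+|t|^{-1/2}.
\]
It holds for all such $V$ when $n=3$, and under a condition at the second threshold when $n=2$.

We also determine weighted rates for $V\ge0$. With the weight $V^{1/2}$ the optimal rate is $|t|^{-1}$. For the mixed-dispersion operator with a compactly supported potential, the weight $\la x\ra^{-\sigma}$, $\sigma>7/2$, gives the exact rate $|t|^{-1/2}(\log\log|t|/\log|t|)^{2\sigma-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns the large-time behavior of solutions to
\[
i\partial_tu=Hu,\qquad H=H_0+V,\quad H_0=T(D),\qquad (t,x)\in\R\times\R^n,
\]
where $n\ge2$, the symbol $T\ge0$ vanishes on a hypersurface, and $V$ is a real potential with $|V(x)|\lesssim\la x\ra^{-\beta}$. The basic example is
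\begin{equation}\label{mixed}
H=(\Delta+1)^2+V .
\end{equation}
After a dilation and a shift of the energy, \eqref{mixed} represents every operator $\Delta^2+b\Delta+V$ with $b>0$. Such mixed dispersion occurs in the models of Karpman--Shagalov \cite{KS}. Symbols with a hypersurface of minima also occur in BCS theory; see \cite{HS}.

The free groups generated by $\Delta^2\pm\Delta$ were analyzed by Ben-Artzi, Koch and Saut \cite{BKS}. For $(\Delta+1)^2$ the group velocity vanishes on the whole unit sphere, and the $L^1\to L^\infty$ norm decays like $|t|^{-1/2}$ in every dimension $n\geq2$. It is natural to ask whether this rate survives the addition of a potential.

For $-\Delta+V$, the relation between thresholds and time decay goes back to Jensen--Kato \cite{JK}. Estimates from $L^1$ to $L^\infty$ were proved by Journ\'e--Soffer--Sogge \cite{JSS} and, in the presence of threshold obstructions, in \cite{ES,EG1} among other works. Murata \cite{Mu} treated elliptic symbols with finitely many nondegenerate critical points. The operator $\Delta^2+V$, whose symbol has one degenerate critical point, was studied in \cite{FSY,EGT,LSY,CCWY,WY}. In these works the singular part of the free resolvent has finite rank, and the perturbed resolvent is expanded by finitely many reductions, as in Jensen--Nenciu \cite{JN}.

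The closest earlier result is due to Feng \cite{Fe}, who proved dispersive estimates for $\Delta^2-\Delta+V$ on $\R^3$. He pointed out that $\Delta^2+\Delta+V$ is more complicated and deferred it to later work. We know of no subsequent solution. For symbols vanishing on a hypersurface, the results we know concern the discrete spectrum \cite{LSW,HS,CM}. They show, for instance, that every nonzero $V\le0$ creates infinitely many negative eigenvalues.

The difficulty can be described as follows. Let $\Gamma$ denote restriction of the Fourier transform to the hypersurface. The leading term of the free resolvent at energy $\lambda^2$ is $i\pi\lambda^{-1}\Gamma^*\Gamma$. For $V\neq0$, the operator $|V|^{1/2}\Gamma^*\Gamma|V|^{1/2}$ is compact and of infinite rank, so its range is not closed. The usual inversion scheme therefore does not apply, however small $V$ is. We replace the expansion of the resolvent by an estimate in a norm depending on $\lambda$. This estimate holds for all potentials, and it gives the free decay rate.

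\subsection{Some notations}
\begin{itemize}
\item We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Constants may depend on $T$, $V$ and on fixed cutoffs and exponents.
\item We set $\la x\ra=(1+|x|^2)^{1/2}$ and $L^{2,\sigma}=\la x\ra^{-\sigma}L^2(\R^n)$. The Fourier transform is unitary, and $\la f,g\ra=\int f\bar g$. Unlabelled norms are $L^2$ norms or operator norms on $L^2$.
\item $\Pac(H)$ is the projection onto the absolutely continuous subspace. We write $R_0^\pm(E)=(H_0-E\mp i0)^{-1}$ and $R^\pm(E)=(H-E\mp i0)^{-1}$. Proofs are given for the sign $+$, which is often omitted. The sign $-$ is treated in the same way.
\item $A(z)=O_1(|z|^\alpha)$ means that $\|A(z)\|+|z|\,\|A'(z)\|\lesssim|z|^\alpha$.
\end{itemize}

\subsection{Main results}
Let $T\in C^\infty(\R^n)$ be nonnegative. We assume the following.
\begin{itemize}
\item[(T1)] For some $m>0$, $|\partial^\gamma T(\xi)|\le C_\gamma\la\xi\ra^{m-|\gamma|}$ for all $\gamma$, and $T(\xi)\gtrsim|\xi|^m$ for large $|\xi|$.
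\item[(T2)] $\Sigma=T^{-1}(0)$ is a nonempty compact smooth hypersurface, and the second normal derivative of $T$ is positive on $\Sigma$.
\item[(T3)] At each point of $\Sigma$ at least one principal curvature is nonzero.
\end{itemize}
We call $E>0$ \emph{nondegenerate} if $\nabla T\ne0$ on $T^{-1}(E)$ and this level set has the curvature property in (T3). All small positive energies are nondegenerate. For \eqref{mixed}, every positive $E\neq1$ is nondegenerate.

\begin{theorem}\label{thm1}
Assume {\rm(T1)--(T3)}, and let $V$ be real with $|V(x)|\lesssim\la x\ra^{-\beta}$, $\beta>2n+1$. Let $\chi\in C_c^\infty(\R)$ be such that every positive point of its support is nondegenerate. Then
\begin{equation}\label{low}
\|e^{-itH}\chi(H)\Pac(H)\|_{L^1\to L^\infty}\lesssim\la t\ra^{-1/2}.
\end{equation}
If $\chi(0)\ne0$, the reverse inequality holds for $|t|\gg1$.
\end{theorem}

For the operator \eqref{mixed} the cutoff can be removed.

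\begin{theorem}\label{thm2}
Let $n\in\{2,3\}$ and $H=(\Delta+1)^2+V$, where $V$ is real and $|V(x)|\lesssim\la x\ra^{-\beta}$, $\beta>2n+1$. If $n=2$, assume that $Hu=u$ has no nonzero solution in $L^3(\R^2)$. Then
\[
\|e^{-itH}\Pac(H)\|_{L^1\to L^\infty}\lesssim|t|^{-n/4}+|t|^{-1/2},\qquad t\ne0.
\]
The reverse inequality holds for $|t|\ll1$ and for $|t|\gg1$.
\end{theorem}

\begin{remark}{\rm
We comment on the hypotheses.
\begin{itemize}
\item Theorem~\ref{thm1}, and Theorem~\ref{thm2} for $n=3$, contain no spectral assumption. Threshold resonances, threshold eigenvalues and embedded eigenvalues are all allowed. Embedded eigenvalues are excluded by hypothesis in \cite{Fe,EGT,LSY,WY}.
\item The condition for $n=2$ concerns only the isolated critical point $\xi=0$. It excludes a $p$-wave resonance or an eigenvalue at energy $1$, and it allows an $s$-wave resonance. Some condition is to be expected there, in view of the effect of $p$-wave resonances on $-\Delta+V$ \cite{EG1}. We do not treat the excluded case.
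\item We do not claim that the condition on $\beta$ is optimal.
\end{itemize}}
\end{remark}

Next we consider weighted estimates. The free low-energy evolution decays exactly like $|t|^{-1/2}$ for all the weights below. A nonnegative potential improves this rate.

\begin{theorem}\label{thm3}
Assume {\rm(T1)--(T2)}, and let $0\le V\lesssim\la x\ra^{-\beta}$, $\beta>7$, $V\neq0$. Let $\chi\in C_c^\infty(\R)$ be real, equal to $1$ near $0$, and supported sufficiently close to $0$. Set $\cU(t)=e^{-itH}\chi(H)$.

\noindent{\rm(i)} We have $\|V^{1/2}\cU(t)V^{1/2}\|\lesssim|t|^{-1}$, and this norm is not $o(|t|^{-1})$ as $|t|\to\infty$.

\noindent{\rm(ii)} Let $H_0=(\Delta+1)^2$. Suppose that $V$ has compact support and is bounded below by a positive constant on some ball. Then, for $\sigma>7/2$ and $|t|\gg1$,
\begin{equation}\label{loglog}
\|\la x\ra^{-\sigma}\cU(t)\la x\ra^{-\sigma}\|\sim|t|^{-1/2}\Big(\frac{\log\log|t|}{\log|t|}\Big)^{2\sigma-1}.
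\end{equation}
If $w$ is bounded and compactly supported, then
\begin{equation}\label{compact}
\|w\,\cU(t)w\|\lesssim|t|^{-1}\exp\Big(\frac{C\log|t|}{\log\log|t|}\Big).
\end{equation}
\end{theorem}

\begin{remark}{\rm
Improved weighted decay for a potential that destroys a free resonance is known at thresholds of finite rank \cite{Mu,EG2,WY}. There one obtains the rate from an expansion that is valid for all sufficiently strong polynomial weights. By \eqref{loglog}, no expansion in powers of $t$ and $\log t$ exists here in any of these spaces. The scale $\log/\log\log$ also occurs in eigenvalue counting near Landau levels \cite{RW}.}
\end{remark}

\subsection{The ideas of the proof}
We start from Stone's formula and the identity
\begin{equation}\label{res}
R=R_0-R_0\cT R_0,\qquad \cT=(I+VR_0)^{-1}V .
\end{equation}
At a threshold of finite rank, one splits $\cT$ by projections with vanishing moments. The singularity of each block is then balanced against the gain in the projected free resolvent; see \cite{LSY,CCWY,WY}. In our setting this balance is expressed by the norm
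\[
\|h\|_\lambda=\|h\|_{L^{2,s}}+\lambda^{-1}\|\Gamma h\|_{L^2(\Sigma)} .
\]
We prove that $\cT(\lambda^2)$ has norm $O(\lambda^{-1})$ from the dual space into this space. The reason is that $\im R_0(\lambda^2)$ controls the Fourier transform on two hypersurfaces at distance about $\lambda$. It therefore controls both the trace on $\Sigma$ and its normal derivative. The only remaining obstruction is an $L^2$ eigenfunction, and this can be removed without changing the absolutely continuous part.

In the same norm the free resolvent is uniformly bounded into $L^2+L^\infty$. Hence the spectral density is $O(E^{-1/2})$. Curvature supplies enough H\"older regularity in $E$ to turn this bound into the decay $|t|^{-1/2}$. For $V\ge0$, an energy identity gives a better bound for $\cT$, which leads to Theorem~\ref{thm3}.

\section{Resolvent estimates}\label{sec2}

Throughout this section $5/2<s<\beta/2$, $X=L^{2,s}$ and $X^*=L^{2,-s}$. Condition (T3) is used only in Lemma~\ref{lem:free}(ii) and its consequences.

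\subsection{Free resolvent}
Let $\mathbf n$ be a smooth unit normal on $\Sigma$. By (T2), $T=p^2$ near $\Sigma$, with $p$ smooth and $\partial_{\mathbf n}p>0$. For small $a>0$ the collar $\{T<4a^2\}$ has coordinates $(\mu,\omega)\in(-2a,2a)\times\Sigma$ given by
\[
\xi(\mu,\omega)=\omega+\rho(\mu,\omega)\mathbf n(\omega),\qquad p(\xi(\mu,\omega))=\mu,\qquad d\xi=J(\mu,\omega)\,d\mu\,d\omega .
\]
Choose $\eta\in C_c^\infty(-2a,2a)$ with $0\le\eta\le1$ and $\eta=1$ on $[-a,a]$. Define
\begin{gather*}
\Gamma(\mu)h=J(\mu,\cdot)^{1/2}\,\hat h(\xi(\mu,\cdot)),\qquad \Gamma=\Gamma(0),\qquad\Gamma'=\partial_\mu\Gamma(0),\\
\cE(\mu)=\eta(\mu)\Gamma(\mu)^*\Gamma(\mu),\qquad r^\pm(\mu)=\int\frac{\cE(\nu)}{\nu-\mu\mp i0}\,d\nu .
\end{gather*}
The following facts are standard; compare Agmon \cite{Ag}.

\begin{lemma}\label{lem:free}
Let $|\mu|\le a$.

\noindent{\rm(i)} If $j\in\mathbb N_0$ and $\sigma>j+1/2$, then $\Gamma(\mu):L^{2,\sigma}\to L^2(\Sigma)$ and $r^\pm(\mu):L^{2,\sigma}\to L^{2,-\sigma}$ are $C^j$ in norm. Moreover, $\Gamma:L^{2,\sigma}\to H^{\sigma-1/2}(\Sigma)$ is bounded.

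\noindent{\rm(ii)} Under {\rm(T3)}, $\cE(\mu)$ and $r^\pm(\mu)$ are bounded and $\frac12$-H\"older in $\mu$ as operators from $L^1$ to $L^\infty$.

\noindent{\rm(iii)} Let $\sigma\ge1$. If $\hat h$ is supported in a fixed compact subset of the collar and $\Gamma h=0$, then $\|\hat h/p\|_{H^{\sigma-1}}\lesssim\|h\|_{L^{2,\sigma}}$. If $\sigma\ge2$ and $h\in L^{2,\sigma}$ satisfies $\Gamma h=\Gamma'h=0$, then $\|\hat h/T\|_{H^{\sigma-2}}\lesssim\|h\|_{L^{2,\sigma}}$.
\end{lemma}

\begin{proof}
We use Privalov's theorem: for $0<\delta<1$, the boundary values of the Cauchy integral of a compactly supported $C^{j,\delta}$ function are $C^{j,\delta}$, with a corresponding norm bound.

Part (i) follows from this, the trace theorem, and the embedding of $H^\sigma(\R;L^2(\Sigma))$ into $C^{j,\delta}(\R;L^2(\Sigma))$ for small $\delta$.

The convolution kernel of $\cE(\mu)$ is $(2\pi)^{-n}\eta(\mu)\int_\Sigma e^{ix\cdot\xi(\mu,\omega)}J\,d\omega$. On a hypersurface with one nonzero principal curvature, the Fourier transform of a smooth density is $O(\la x\ra^{-1/2})$ \cite[Ch.~VIII]{St}. For small $a$ this holds uniformly in $\mu$. Thus the kernel is $O(\la x\ra^{-1/2})$ and its $\mu$-derivative is $O(\la x\ra^{1/2})$. Its increments are therefore $O(|\mu-\mu'|^{1/2})$, uniformly in $x$. Privalov's theorem gives (ii).

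For (iii), write $\hat h/p=\int_0^1(\partial_\mu\hat h)(\theta\mu,\omega)\,d\theta$ in the collar. The dilation $\mu\mapsto\theta\mu$ has norm $O(\theta^{-1/2})$ on $H^{\sigma-1}$, which proves the first claim. For the second, apply the first twice to $\eta(p)\hat h$, and note that all derivatives of $(1-\eta(p))/T$ are bounded.
\end{proof}

Put $b(E,\xi)=(1-\eta(p(\xi)))/(T(\xi)-E)$, where $\eta(p)$ is extended by zero. For $0<\lambda\le a/2$, partial fractions give
\begin{align}
R_0(\lambda^2)&=\frac1{2\lambda}\big(r^+(\lambda)-r^-(-\lambda)\big)+b(\lambda^2,D)\label{R0a}\\
&=\frac{i\pi}{\lambda}\Gamma^*\Gamma+G(\lambda),\label{R0b}
\end{align}
where
\[
G(\lambda)=\frac12\int_0^1\big((r^+)'(\theta\lambda)+(r^-)'(-\theta\lambda)\big)\,d\theta+b(\lambda^2,D).
\]
By Lemma~\ref{lem:free}(i), $G(\lambda):X\to X^*$ is $C^1$ up to $\lambda=0$, and it is $C^2$ if $s>7/2$. The operator $G(0)$ is symmetric. By Rellich's theorem, $\la x\ra^{-\beta/2}G(\lambda)$ and $\la x\ra^{-\beta/2}R_0(\lambda^2)$ are compact from $X$ to $L^2$. Finally,
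\begin{equation}\label{imR0}
\im\la R_0(\lambda^2)h,h\ra=\frac{\pi}{2\lambda}\big(\|\Gamma(\lambda)h\|^2+\|\Gamma(-\lambda)h\|^2\big).
\end{equation}

The same construction applies at a nondegenerate energy $E_0$, with $\Sigma$ and $p$ replaced by $T^{-1}(E_0)$ and $T-E_0$. For $E$ near $E_0$ it gives
\begin{equation}\label{R0c}
R_0^\pm(E)=r^\pm(E-E_0)+b(E,D).
\end{equation}
Lemma~\ref{lem:free} remains valid there, with the last claim replaced by a single division by $T-E_0$.

\subsection{Removal of an eigenvalue}
\begin{lemma}\label{lem:eig}
Let $E_0$ be zero or nondegenerate. Then $\ker(H-E_0)$ is a finite-dimensional subspace of $X$.
\end{lemma}

\begin{proof}
Let $Hu=0$ and $h=-Vu\in L^{2,\beta}$. Since $\hat h/T=\hat u\in L^2$, we have $\int_{-a}^a\mu^{-4}\|\Gamma(\mu)h\|^2d\mu<\infty$. Hence $\Gamma h=\Gamma'h=0$. Lemma~\ref{lem:free}(iii) and ellipticity give $\|u\|_{L^{2,\beta-2}}+\|u\|_{H^m}\lesssim\|u\|$. Since $\beta-2>s$, the claim follows from Rellich's theorem. For $E_0>0$ the proof is the same, with one division.
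\end{proof}

Let $P$ be the orthogonal projection onto $\ker(H-E_0)$. We move the eigenvalue by a multiple of $P$, a device used for example in \cite{AHS}. Set
\begin{equation}\label{W}
W=V-(E_0+1)P,\qquad\widetilde H=H_0+W .
\end{equation}
Then $W:X^*\to X$ is bounded and symmetric, and $E_0$ is not an eigenvalue of $\widetilde H$. The operators $H$ and $\widetilde H$ agree on $(\operatorname{Ran}P)^\perp$, so they have the same absolutely continuous part. From now on we use \eqref{res} with $V$ replaced by $W$, that is, $\cT=(I+WR_0)^{-1}W$.

\subsection{The perturbed resolvent near zero}
For $0<\kappa\le1$, let $X_\kappa$ be the space $X$ with the norm
\[
\|h\|_\kappa=\|h\|_X+\kappa^{-1}\|\Gamma h\| .
\]
Let $X_\kappa^*$ be $X^*$ with the dual norm $\|g\|_\kappa^*=\sup\{|\la g,h\ra|:\|h\|_\kappa\le1\}$. Note that $\|g\|_{X^*}\lesssim\kappa^{-1}\|g\|^*_\kappa$.

\begin{proposition}\label{prop:T}
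Let $W$ be given by \eqref{W} with $E_0=0$. There is $\lambda_0>0$ such that $I+WR_0(\lambda^2)$ is invertible on $X$ for $0<\lambda\le\lambda_0$. If $\lambda\le\lambda'\le\min(2\lambda,\lambda_0)$, then
\[
\|\cT(\lambda^2)\|_{X_\lambda^*\to X_\lambda}\lesssim\frac1\lambda,\qquad
\|\cT(\lambda'^2)-\cT(\lambda^2)\|_{X_\lambda^*\to X_\lambda}\lesssim\frac{\lambda'-\lambda}{\lambda^2}.
\]
\end{proposition}

\begin{proof}
We claim that, for small $\lambda$ and all $g\in X^*$, $h\in X$,
\begin{equation}\label{apriori}
h=W\big(g-R_0(\lambda^2)h\big)\quad\Longrightarrow\quad\|h\|_\lambda\lesssim\lambda^{-1}\|g\|_\lambda^* .
\end{equation}
If not, there are $\lambda_j\to0$ and solutions $(g_j,h_j)$ with $\|h_j\|_{\lambda_j}=1$ and $\|g_j\|^*_{\lambda_j}=o(\lambda_j)$.

Since $W$ is symmetric, $\la g_j-R_0(\lambda_j^2)h_j,h_j\ra$ is real. Hence \eqref{imR0} gives
\[
\frac\pi{2\lambda_j}\big(\|\Gamma(\lambda_j)h_j\|^2+\|\Gamma(-\lambda_j)h_j\|^2\big)=\im\la g_j,h_j\ra=o(\lambda_j).
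\]
Thus $\|\Gamma(\pm\lambda_j)h_j\|=o(\lambda_j)$. On $X$ we have $\Gamma(\pm\lambda)=\Gamma\pm\lambda\Gamma'+O(\lambda^2)$. Adding and subtracting, we find
\[
\|\Gamma h_j\|=o(\lambda_j),\qquad\|\Gamma'h_j\|\to0 .
\]
In particular $\|h_j\|_X\to1$. Also $g_j\to0$ in $X^*$, so \eqref{R0b} shows that $h_j+WG(0)h_j\to0$ in $X$. As $WG(0)$ is compact, a subsequence converges to some $h$ with
\[
\|h\|_X=1,\qquad h=-WG(0)h,\qquad\Gamma h=\Gamma'h=0 .
\]

By Lemma~\ref{lem:free}(iii), $\hat u=\hat h/T$ defines a nonzero $u\in L^{2,s-2}$. Since $\Gamma h=0$,
\[
G(\lambda)h=R_0(\lambda^2)h=u+\lambda^2R_0(\lambda^2)u .
\]
The last term is $O(\lambda)$ in $X^*$, by \eqref{R0a} and $s-2>1/2$. Thus $G(0)h=u$ and $H_0u=h=-Wu$. This contradicts $\ker\widetilde H=\{0\}$ and proves \eqref{apriori}.

Taking $g=0$ and using the Fredholm alternative, we obtain invertibility. The first bound is then \eqref{apriori}. By \eqref{R0b}, the operator $R_0(\lambda^2)-R_0(\lambda'^2)$ has norm $O(\lambda'-\lambda)$ from $X_\lambda$ to $X_\lambda^*$. The norms with indices $\lambda$ and $\lambda'$ are uniformly equivalent. The second bound therefore follows from
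\begin{equation}\label{Tdiff}
\cT(E')-\cT(E)=\cT(E')\big(R_0(E)-R_0(E')\big)\cT(E).\qedhere
\end{equation}
\end{proof}

\subsection{Two basic lemmas}
Set $Y=L^1\cap L^2$ and $Z=L^2+L^\infty$, so that $|\la f,u\ra|\lesssim\|f\|_Y\|u\|_Z$. If $s>n/2$, then $X\subset Y$ and $Z\subset X^*$.

Choose $\tilde\eta\in C_c^\infty(-2a,2a)$ equal to $1$ on the support of $\eta$. For $h\in X$ define $h_1$ and $h_2$ by
\[
\hat h_1(\xi(\mu,\omega))=\tilde\eta(\mu)\hat h(\omega),\qquad p\,\hat h_2=\tilde\eta(p)\hat h-\hat h_1,
\]
both transforms being zero outside the collar. Then $\Gamma h_1=\Gamma h$, and Lemma~\ref{lem:free} gives
\begin{equation}\label{h12}
\|h_1\|_{L^{2,\sigma}}\lesssim\|\Gamma h\|_{H^\sigma(\Sigma)}\quad(0\le\sigma\le s-\tfrac12),\qquad\|h_2\|_{L^{2,s-3/2}}\lesssim\|h\|_X .
\end{equation}

\begin{lemma}\label{lem:point}
Assume {\rm(T3)} and $s>n+1/2$. There is $\epsilon\in(0,1/2)$ such that, for $0<\lambda\le\lambda'\le2\lambda\le a/2$,
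\begin{align*}
\|R_0^\pm(\lambda^2)\|_{X_\lambda\to Z}&\lesssim1,\\
\|R_0^\pm(\lambda'^2)-R_0^\pm(\lambda^2)\|_{X_\lambda\to Z}&\lesssim\frac{\lambda'-\lambda}{\lambda}+\lambda^{-\epsilon}(\lambda'-\lambda)^{1/2}.
\end{align*}
By duality, the same bounds hold from $Y$ to $X_\lambda^*$.
\end{lemma}

\begin{proof}
Let $\|h\|_\lambda=1$. Since $r^\pm(\mu)p(D)h_2=\mu r^\pm(\mu)h_2+\eta(p(D))h_2$, formula \eqref{R0a} becomes
\[
R_0(\lambda^2)h=\frac{r^+(\lambda)-r^-(-\lambda)}{2\lambda}h_1+\frac{r^+(\lambda)+r^-(-\lambda)}{2}h_2+b(\lambda^2,D)h .
\]
The last term is bounded and Lipschitz in $L^2$. Since $s-3/2>n/2$, we have $\|h_2\|_{L^1}\lesssim1$. The middle term is thus bounded and $\frac12$-H\"older in $L^\infty$, by Lemma~\ref{lem:free}(ii).

For the first term we integrate along the normal lines:
\[
r^\pm(\mu)h_1(x)=\int_\Sigma\hat h(\omega)e^{ix\cdot\omega}\int\frac{A(\rho;\mu,\omega)\,e^{i\rho\,x\cdot\mathbf n(\omega)}}{\rho-\rho(\mu,\omega)\mp i0}\,d\rho\,d\omega .
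\]
Here $A(\cdot\,;\mu,\omega)$ ranges over a bounded subset of $C_c^\infty(\R)$. The Fourier transform of $(\rho\mp i0)^{-1}$ is bounded, so the inner integral is uniformly bounded. Therefore
\begin{equation}\label{h1a}
\|r^\pm(\mu)h_1\|_{L^\infty}\lesssim\|\Gamma h\|\le\lambda ,
\end{equation}
which completes the proof of the first bound.

Next choose $\sigma>n/2$ with $\epsilon:=\sigma/(s-\frac12)<\frac12$. By \eqref{h12} and interpolation,
\[
\|h_1\|_{L^1}\lesssim\|\Gamma h\|^{1-\epsilon}\,\|\Gamma h\|_{H^{s-1/2}}^{\epsilon}\lesssim\lambda^{1-\epsilon}.
\]
Lemma~\ref{lem:free}(ii) now gives $\|(r^\pm(\mu)-r^\pm(\mu'))h_1\|_{L^\infty}\lesssim\lambda^{1-\epsilon}|\mu-\mu'|^{1/2}$. We use \eqref{h1a} for the increment of the factor $1/\lambda$, and the second bound follows.
\end{proof}

The next lemma is proved in Section~\ref{sec6}.

\begin{lemma}\label{lem:osc}
Let $F,q\in L^1(\R)$, $E_0\in\R$ and $d=|E-E_0|$. Suppose that
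\[
|F(E)|\le d^{-1/2},\qquad|F(E+\tau)-F(E)|\le\tau d^{-3/2}+\tau^{1/2}q(E)\quad(0<\tau\le d/2).
\]
Then $\big|\int e^{-itE}F(E)\,dE\big|\le C(1+\|q\|_{L^1})|t|^{-1/2}$, with an absolute constant $C$.
\end{lemma}

Up to a constant, the hypotheses are preserved when $F$ is multiplied by a bounded cutoff whose derivative is $O(1/d)$.

\section{Low-energy estimates}\label{sec3}

In this section we prove Theorem~\ref{thm1}. Fix $n+1/2<s<\beta/2$.

\subsection{The upper bound}
We first show that
\begin{equation}\label{YY}
|\la e^{-itH}\chi(H)\Pac(H)f,g\ra|\lesssim\la t\ra^{-1/2}\|f\|_Y\|g\|_Y .
\end{equation}
By density we may take $f,g\in X$, with $\|f\|_Y=\|g\|_Y=1$. The case $|t|\le1$ is trivial. Since $\sigma_{\rm ess}(H)=[0,\infty)$, a partition of unity reduces the proof to cutoffs supported near a single point $E_0$, which is zero or nondegenerate.

Replace $H$ by the operator $\widetilde H$ of \eqref{W}. At energies $E>0$ where $I+WR_0^\pm(E)$ is invertible, the spectral density is
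\begin{equation}\label{density}
e(E)=\frac1{2\pi i}\sum_\pm\pm\Big(\la R_0^\pm f,g\ra-\la\cT^\pm R_0^\pm f,R_0^\mp g\ra\Big).
\end{equation}
The left side of \eqref{YY} equals $|\int_0^\infty e^{-itE}\chi(E)e(E)\,dE|$.

\smallskip\noindent\emph{Case 1: $E_0=0$.} The free part of $e(\lambda^2)$ is $(2\lambda)^{-1}\la(\cE(\lambda)+\cE(-\lambda))f,g\ra$, to which Lemma~\ref{lem:free}(ii) applies. For the other part we combine Proposition~\ref{prop:T} with Lemma~\ref{lem:point}. For small $\lambda\le\lambda'\le2\lambda$ we obtain
\[
|e(\lambda^2)|\lesssim\frac1\lambda,\qquad|e(\lambda'^2)-e(\lambda^2)|\lesssim\frac{\lambda'-\lambda}{\lambda^2}+\frac{(\lambda'-\lambda)^{1/2}}{\lambda^{1+\epsilon}} .
\]
If $E=\lambda^2$ and $E+\tau=\lambda'^2$, then $\lambda'-\lambda\le\tau/\lambda$. Hence
\[
|e(E+\tau)-e(E)|\lesssim\tau E^{-3/2}+\tau^{1/2}E^{-3/4-\epsilon/2}.
\]
The last power of $E$ is integrable at zero because $\epsilon<1/2$. Lemma~\ref{lem:osc} gives \eqref{YY}.

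\smallskip\noindent\emph{Case 2: $E_0$ is nondegenerate.} Suppose $h+WR_0(E_0)h=0$, and put $u=R_0(E_0)h$. Then $\la u,h\ra=-\la u,Wu\ra$ is real, so $\hat h$ vanishes on $T^{-1}(E_0)$. By Lemma~\ref{lem:free}(iii), $u\in L^2$. Since $\widetilde Hu=E_0u$, we get $u=0$ and $h=0$. Thus $I+WR_0(E)$ is invertible for $E$ near $E_0$.

By \eqref{R0c} and Lemma~\ref{lem:free}(ii), $R_0^\pm(E)$ is $\frac12$-H\"older from $X$ to $Z$ and from $Y$ to $X^*$. By \eqref{Tdiff}, $\cT^\pm(E)$ is $\frac12$-H\"older from $X^*$ to $X$. The free part of $e(E)$ is $\la\cE(E-E_0)f,g\ra$. Hence $e$ is bounded and $\frac12$-H\"older, uniformly in $f,g$, and Lemma~\ref{lem:osc} applies again. This proves \eqref{YY}.

\smallskip
It remains to replace $Y$ by $L^1$. By (T1), the part of $(T+c)^{-1}$ in $|\xi|\sim2^j$ has a kernel with $L^q$ norm $O(2^{jn(1-1/q)}(2^{jm}+c)^{-1})$ for $c\ge1$. So the kernel of $(H_0+c)^{-1}$ lies in $L^1\cap L^q$ for some $q>1$, and its $L^1$ norm tends to zero as $c\to\infty$. For large $c$, the operator
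\[
(H+c)^{-1}=(H_0+c)^{-1}\big(I+V(H_0+c)^{-1}\big)^{-1}
\]
is therefore bounded on every $L^r$, and it lowers $1/r$ by a fixed amount. Hence $(H+c)^{-N}:L^1\to Y$ is bounded for some $N$. Now apply \eqref{YY} to $(H+c)^{-N}f$ and $(H+c)^{-N}g$, with the cutoff $(E+c)^{2N}\chi(E)$. This gives \eqref{low}.

\subsection{The lower bound}\label{sec:lower}
In both cases above, the resolvent of $\widetilde H$ has continuous boundary values at all positive energies near $E_0$. Thus the positive singular spectrum of $H$ in the support of $\chi$ lies in a finite set $\mathcal F$. It follows that $e^{-itH}\chi(H)\Pac(H)=\varphi(H)$, where
\[
\varphi(E)=e^{-itE}\chi(E)\mathbf 1_{(0,\infty)\setminus\mathcal F}(E).
\]
The translates $H_y=H_0+V(\cdot+y)$ converge to $H_0$ in the strong resolvent sense as $|y|\to\infty$. The function $\varphi$ has finitely many discontinuities, and none is an eigenvalue of $H_0$. Hence $\varphi(H_y)\to\varphi(H_0)$ strongly. Since translations preserve $L^1$ and $L^\infty$ norms,
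\[
\|\varphi(H)\|_{L^1\to L^\infty}\ge\|\varphi(H_0)\|_{L^1\to L^\infty}\ge(2\pi)^{-n}\Big|\int e^{-itT(\xi)}\chi(T(\xi))\,d\xi\Big| .
\]
By stationary phase in the variable $\mu$, the modulus of the integral is
\[
|\chi(0)|\Big(\frac{\pi}{|t|}\Big)^{1/2}\int_\Sigma J(0,\omega)\,d\omega+O(|t|^{-3/2}).
\]
This completes the proof of Theorem~\ref{thm1}.\qed

\section{The mixed-dispersion operator}\label{sec4}

We now prove Theorem~\ref{thm2}. Let $T=(|\xi|^2-1)^2$ and $n\in\{2,3\}$. In view of Theorem~\ref{thm1}, it suffices to treat large energies and energies near $1$.

Put $v=|V|^{1/2}$. Let $U=1$ where $V\ge0$ and $U=-1$ elsewhere. We use the symmetric form of \eqref{res},
\[
R=R_0-F,\qquad F=R_0vM^{-1}vR_0,\qquad M=U+vR_0v .
\]
Let $\mathsf K_\zeta(x)$ be the kernel of $(-\Delta+\zeta^2)^{-1}$. It equals $e^{-\zeta|x|}/(4\pi|x|)$ for $n=3$ and $K_0(\zeta|x|)/(2\pi)$ for $n=2$. The kernel of $R_0^+(\lambda^2)$ is
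\begin{equation}\label{kernel}
\frac1{2\lambda}\big(\mathsf K_{-i\sqrt{\lambda+1}}-\mathsf K_z\big),\qquad
z=\begin{cases}\sqrt{\lambda-1},&\lambda>1,\\ i\sqrt{1-\lambda},&\lambda<1.\end{cases}
\end{equation}
The singularities at $x=0$ cancel. If $\zeta,\zeta'$ lie on the same ray in $\re\zeta\ge0$ and $|\zeta|\sim|\zeta'|$, then
\begin{equation}\label{Kdiff}
\|\mathsf K_\zeta-\mathsf K_{\zeta'}\|_{L^\infty}\lesssim|\zeta|^{n-2}\big(|\zeta-\zeta'|/|\zeta|\big)^{(n-1)/2}.
\end{equation}
For $n=3$ this is the mean value theorem. For $n=2$ it follows from $|\zeta K_0'(\zeta)|\lesssim\la\zeta\ra^{1/2}$ and from $|K_0(\zeta)|\lesssim|\zeta|^{-1/2}$ for $|\zeta|\ge1$.

In this section $R_0$ and $F$ are measured in the $L^1\to L^\infty$ norm. Note that $\|vAv\|\le\|V\|_{L^1}\|A\|_{L^1\to L^\infty}$.

\subsection{High energies}
For large $E$ and $0<\tau\le E/2$, \eqref{kernel} and \eqref{Kdiff} give
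\[
\|R_0(E)\|\lesssim E^{n/4-1},\qquad\|R_0(E+\tau)-R_0(E)\|\lesssim E^{n/4-1}(\tau/E)^{(n-1)/2}.
\]
Hence $\|M^{-1}\|\le2$ for large $E$, and
\[
\|F(E)\|\lesssim E^{n/2-2},\qquad\|F(E+\tau)-F(E)\|\lesssim E^{n/2-2}(\tau/E)^{(n-1)/2}.
\]
The last bound equals $\tau E^{-3/2}$ for $n=3$ and $\tau^{1/2}E^{-3/2}$ for $n=2$. Insert a smooth cutoff to $E_1\le E\le E_2$, with $E_1$ large and fixed. Lemma~\ref{lem:osc} with $E_0=0$ bounds the contribution of $F$ by $C|t|^{-1/2}$, uniformly as $E_2\to\infty$.

For the free term, the Hessian of $T$ is uniformly nondegenerate after rescaling on each large dyadic shell $|\xi|\sim2^j$. By stationary phase, such a shell contributes $O(2^{jn}(1+2^{4j}|t|)^{-n/2})$. The sum over $j$ is $O(|t|^{-n/4})$.

\subsection{The second threshold in dimension three}
Here $E=(1+z^2)^2$ with $z$ small, and $d=|E-1|\sim|z|^2$. Derivatives in $z$ are taken along the two rays in \eqref{kernel}. With $G_0=R_0^+(1)$, we have
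\begin{equation}\label{R03}
R_0=G_0+O_1(|z|)\quad\text{from }L^1\text{ to }L^\infty .
\end{equation}
Since $\beta>7$, Taylor expansion of \eqref{kernel} gives, in the Hilbert--Schmidt norm,
\[
M=M_0+zM_1+z^2M_2+O_1(|z|^3),\qquad M_0=U+vG_0v,\quad M_1=\frac1{8\pi}\la\cdot,v\ra v .
\]
The form $\im\la M_0\psi,\psi\ra$ is a positive multiple of $\int_{|\xi|^2=2}|\widehat{v\psi}|^2$. Hence $\ker M_0=\ker M_0^*$. This space is finite-dimensional, and its elements satisfy $\widehat{v\psi}=0$ on $|\xi|^2=2$.

Let $Q_0$ be the orthogonal projection onto $(\ker M_0)^\perp$, let $Q_2$ be that onto $\ker M_0\cap v^\perp$, and put $Q_1=I-Q_0-Q_2$. Then $Q_jM_jQ_j$ is invertible on $Q_jL^2$ for $j=0,1$.

We check that $Q_2M_2Q_2$ is positive definite. Let $0\ne\psi\in Q_2L^2$, $h=v\psi$ and $u=G_0h$. The function $\hat h$ is $C^2$, and it vanishes at $0$ and on $|\xi|^2=2$. Thus $\hat u=\hat h/(T-1)\in L^2$ and $u=G_0^*h$. Also $u\ne0$, because $\psi=-Uvu$. For $z>0$,
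\[
z^2\la M_2\psi,\psi\ra+O(z^3)=\la(R_0(E)-G_0)h,h\ra=(E-1)\int\frac{(T-1)|\hat u|^2}{T-E-i0}\,d\xi .
\]
As $E\downarrow1$, the integral tends to $\|u\|^2$. Near $\xi=0$ this follows by dominated convergence, since $|T-1|\le|T-E|$ there. Near the sphere it follows because the numerator is Lipschitz and vanishes on the sphere. Hence $\la M_2\psi,\psi\ra=2\|u\|^2>0$.

We invert $M$ by giving each projection its own power of $z$, as in the block expansions of \cite{CCWY,WY}. Put $S=Q_0+z^{-1/2}Q_1+z^{-1}Q_2$ and $B=\sum_{j=0}^2Q_jM_jQ_j$. Since $M_1Q_2=Q_2M_1=0$,
\[
SMS=B+L,\qquad L=O_1(|z|^{1/2}),\qquad Q_2LQ_2=O_1(|z|).
\]
It follows that
\[
M^{-1}=S\big(B^{-1}-B^{-1}LB^{-1}+O_1(|z|)\big)S=z^{-2}C+O_1(|z|^{-1}),
\]
where $C=Q_2(Q_2M_2Q_2)^{-1}Q_2$ is self-adjoint. Together with \eqref{R03}, this yields
\[
F=z^{-2}G_0vCvG_0+O_1(|z|^{-1}).
\]
The first term is symmetric, because $z^2$ is real and $G_0vQ_2=G_0^*vQ_2$. It therefore cancels in $R^+-R^-$. So the spectral density is $O(d^{-1/2})$, and its $E$-derivative is $O(d^{-3/2})$. Lemma~\ref{lem:osc} gives the bound $\la t\ra^{-1/2}$.

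\subsection{The second threshold in dimension two}
For small $d=|E-1|$ and $0<\tau\le d/2$, \eqref{kernel} and \eqref{Kdiff} give
\begin{equation}\label{R02}
\|R_0(E)\|\lesssim|\log d|,\qquad\|R_0(E+\tau)-R_0(E)\|\lesssim(\tau/d)^{1/2}.
\end{equation}
We have $K_0(\zeta)=-\log(\zeta/2)-\gamma+O(|\zeta|^{1/2})$ in $\re\zeta\ge0$, where $\gamma$ is Euler's constant. Hence
\[
M=A\Big(\frac{\log z}{4\pi}\Big)+O(|z|^{1/2}),\qquad A(g)=U+vG_0v+g\Pi,\quad\Pi=\la\cdot,v\ra v .
\]
Here $G_0$ has the kernel $\frac12\mathsf K_{-i\sqrt2}(x)+\frac1{4\pi}(\log(|x|/2)+\gamma)$, which is a fundamental solution of $H_0-1$.

Suppose $A(i)\psi=0$, and put $h=v\psi$. Taking the imaginary part of $\la A(i)\psi,\psi\ra$, we see that $\hat h$ vanishes at $0$ and on $|\xi|^2=2$. Since $\hat h$ is $C^1$, the function $u=G_0h$ satisfies $\hat u=\hat h/(T-1)\in L^{3/2}$. Thus $u\in L^3$. Moreover $\psi=-Uvu$, so $Hu=u$. By hypothesis $u=0$, and then $\psi=0$.

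Therefore $A(i)$ is invertible. With $c_0=\la A(i)^{-1}v,v\ra$, the rank-one inversion formula reads
\[
A(g)^{-1}=A(i)^{-1}-\frac{g-i}{1+(g-i)c_0}A(i)^{-1}\Pi A(i)^{-1}.
\]
It shows that $\|A(g)^{-1}\|\lesssim|g|$ for large $|g|$. Hence $\|M^{-1}\|\lesssim|\log d|$. By \eqref{R02},
\[
\|F(E)\|\lesssim|\log d|^3,\qquad\|F(E+\tau)-F(E)\|\lesssim\tau^{1/2}d^{-1/2}|\log d|^4 .
\]
Lemma~\ref{lem:osc} applies to both $R_0$ and $F$, and gives the bound $\la t\ra^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The upper bound is the sum of the estimates above and \eqref{low}. We have also seen that $M$ is invertible for large $E$ and for $E\neq1$ near $1$. So the positive singular spectrum of $H$ is finite, and the argument of Subsection~\ref{sec:lower} gives
\[
\|e^{-itH}\Pac(H)\|_{L^1\to L^\infty}\ge\|e^{-itH_0}\|_{L^1\to L^\infty}.
\]
For $|t|\gg1$ the right side is $\gtrsim|t|^{-1/2}$, by Theorem~\ref{thm1} with $V=0$ and the boundedness of $\chi(H_0)$ on $L^1$. For $|t|\ll1$ it is $\gtrsim|t|^{-n/4}$ by scaling, since the rescaled multiplier $e^{\mp i(|\xi|^2-|t|^{1/2})^2}$ converges to $e^{\mp i|\xi|^4}$.
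\end{proof}

\section{Weighted estimates for nonnegative potentials}\label{sec5}

In this section we prove Theorem~\ref{thm3}. Let $V=v^2\ge0$, and fix $7/2<s<\beta/2$. Since $\ker H=\{0\}$, Proposition~\ref{prop:T} applies with $W=V$. In particular, the spectrum near zero is absolutely continuous. For a real weight $w$ with $|w|\lesssim\la x\ra^{-s}$, define
\[
\cN_w(\lambda)=1+\sup_{0\ne\phi\in L^2(\Sigma)}\frac{\|w\Gamma^*\phi\|^2}{\|v\Gamma^*\phi\|^2+\lambda\|\phi\|^2}.
\]
The function $\cN_w(\lambda)$ is nonincreasing, while $\lambda\cN_w(\lambda)$ is nondecreasing.

\subsection{A general upper bound}
\begin{proposition}\label{prop:N}
For small $\lambda>0$ and $j=0,1,2$,
\begin{equation}\label{wRw}
\|\partial_\lambda^j\,wR^\pm(\lambda^2)w\|\lesssim\lambda^{-j}\cN_w(\lambda).
\end{equation}
Consequently, $\|w\,\cU(t)w\|\lesssim|t|^{-1}\cN_w(|t|^{-1/2})$ for $|t|\ge1$.
\end{proposition}

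\begin{proof}
\emph{Step 1. A coercivity estimate.} Let $h\in X$, and let $h_1$ be as in \eqref{h12}. The function $h'=h-h_1\in L^{2,2}$ satisfies $\|\Gamma(\mu)h'\|=O(|\mu|)$. The finite-part integral defining $\la G(0)h',h'\ra$ is thus an ordinary integral, equal to $\int|\widehat{h'}|^2/T\ge0$.

The operator $G(0)$ is bounded from $L^{2,2}$ to $L^{2,-2}$. By \eqref{h12} and interpolation, $\|h_1\|_{L^{2,2}}\le\delta\|h\|_X+C_\delta\|\Gamma h\|$ for every $\delta>0$. Hence $\la G(0)h,h\ra\ge-\delta\|h\|_X^2-C_\delta\|\Gamma h\|^2$ for every $\delta>0$. By \eqref{R0b}, for each $\delta>0$ and all sufficiently small $\lambda$,
\begin{equation}\label{garding}
(\re+\im)\la R_0(\lambda^2)h,h\ra\ge\lambda^{-1}\|\Gamma h\|^2-\delta\|h\|_X^2 .
\end{equation}

\emph{Step 2. Resolvent bounds.} Put $\kappa=\lambda^{1/2}$. If $h=\cT g$, then $h=Vu$ with $u=g-R_0h$. Thus $\la g,h\ra=\|vu\|^2+\la R_0h,h\ra$ and $\|h\|_X\lesssim\|vu\|$. From \eqref{garding} we get $\|h\|_\kappa^2\lesssim|\la g,h\ra|$, and so
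\begin{equation}\label{Tpos}
\|\cT\|_{X_\kappa^*\to X_\kappa}\lesssim1 .
\end{equation}

Next let $\|f\|=1$ and $\Lambda^\pm=(I+VR_0^\pm)^{-1}$. Put $h=\Lambda^+wf$ and $u=R_0h=Rwf$. Then $h=wf-Vu$, so that $\la wu,f\ra=\|vu\|^2+\la R_0h,h\ra$ and $\|h\|_X\lesssim1+\|vu\|$. By \eqref{garding},
\[
\|vu\|^2+\|h\|_\kappa^2\lesssim1+\|wu\| .
\]
On the other hand, $u=\Gamma^*\phi+G(\lambda)h$ with $\phi=i\pi\lambda^{-1}\Gamma h$. We have $\lambda^{1/2}\|\phi\|\lesssim\|h\|_\kappa$ and $\|v\Gamma^*\phi\|\lesssim\|vu\|+\|h\|_X$. Therefore
\[
\|wu\|\lesssim\cN_w(\lambda)^{1/2}\big(\|vu\|+\|h\|_\kappa\big).
\]
The last two displays imply \eqref{wRw} for $j=0$, and also
\begin{equation}\label{Lambda}
\|\Lambda^\pm w\|_{L^2\to X_\kappa}\lesssim\cN_w(\lambda)^{1/2}.
\end{equation}

Let dots denote $\lambda$-derivatives. By \eqref{R0b}, $\dot R_0$ and $\ddot R_0$ have norms $O(\lambda^{-1})$ and $O(\lambda^{-2})$ from $X_\kappa$ to $X_\kappa^*$. Differentiating $R=R_0\Lambda^+$ gives
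\[
\dot R=(\Lambda^-)^*\dot R_0\Lambda^+,\qquad\ddot R=(\Lambda^-)^*\big(\ddot R_0-2\dot R_0\cT\dot R_0\big)\Lambda^+ .
\]
The cases $j=1,2$ now follow from \eqref{Tpos} and \eqref{Lambda}.

\emph{Step 3. Time decay.} Split Stone's formula by a smooth cutoff at $E\sim1/|t|$. On the lower part use $\cN_w(\sqrt E)\lesssim(|t|E)^{-1/2}\cN_w(|t|^{-1/2})$. On the upper part integrate by parts twice and use the monotonicity of $\cN_w$. The result is
\[
\|w\,\cU(t)w\|\lesssim\cN_w(|t|^{-1/2})\Big(\int_0^{2/|t|}\frac{dE}{(|t|E)^{1/2}}+\frac1{t^2}\int_{1/|t|}^\infty\frac{dE}{E^2}\Big),
\]
and the bracket is $O(|t|^{-1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}(i)}
Since $\cN_v\le2$, Proposition~\ref{prop:N} gives the upper bound. It also shows that $(I+vR_0v)^{-1}=I-vRv$ is uniformly bounded.

A nonzero function $\Gamma^*\phi$ is real analytic, so it cannot vanish on the set $\{v>0\}$ of positive measure. Hence the compact operator $\pi v\Gamma^*\Gamma v$ has infinite rank. Take orthonormal eigenfunctions $\psi_j$ with positive eigenvalues $\lambda_j\to0$. As $vG(0)v$ is compact, \eqref{R0b} gives
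\[
\big(I+vR_0(c^2\lambda_j^2)v\big)\psi_j=(1+i/c)\psi_j+o(1),
\]
uniformly for $1\le c\le2$. Consequently $\im\la R(c^2\lambda_j^2)v\psi_j,v\psi_j\ra\to c/(1+c^2)$ uniformly.

Let $\theta\in C_c^\infty(1,4)$ be nonnegative and nonzero, and put $\Theta(E)=\theta(E)-\theta(-E)$. Since $H\ge0$, Stone's formula shows that
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\lambda_j^{-2}\|v\Theta(H/\lambda_j^2)v\|>0 .
\end{equation}
Write $\Theta(E)=\int\check\Theta(\tau)e^{-i\tau E}d\tau$. Then $\check\Theta$ is a Schwartz function with $\check\Theta(0)=0$. For small $\lambda$,
\[
\lambda^{-2}v\Theta(H/\lambda^2)v=\int\frac{\check\Theta(\tau)}{\tau}\,\big[t\,v\,\cU(t)v\big]_{t=\tau/\lambda^2}\,d\tau .
\]
If $\|v\,\cU(t)v\|$ were $o(|t|^{-1})$, the right side would tend to zero by dominated convergence. This contradicts \eqref{liminf}.\qed

\subsection{Proof of Theorem~\ref{thm3}(ii)}
After a translation we may assume that $V\gtrsim1$ on the ball $B_\delta$ centered at the origin. We choose $s\le\sigma$.

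Let $Y_\ell$ be a normalized spherical harmonic of degree $\ell$. Then $\Gamma^*Y_\ell=c\,i^\ell|x|^{1-n/2}J_{\ell+n/2-1}(|x|)Y_\ell$, where $J_\nu$ is the Bessel function. Thus $\Gamma\mathbf 1_{B_r}\Gamma^*$ is diagonal in spherical harmonics. By the power series of $J_\nu$, its eigenvalues $c_\ell(r)$ satisfy
\[
C_r^{-\ell-1}\le(\ell!)^2c_\ell(r)\le C_r^{\ell+1}.
\]
Set $L=\log(1/\lambda)/\log\log(1/\lambda)$. For fixed $r$ and small $\lambda$, Stirling's formula gives
\[
c_\ell(\delta)\ge\lambda^{1/2}\quad(\ell\le L/8),\qquad c_\ell(r)\le\lambda\quad(\ell\ge L).
\]

\emph{Upper bounds.} By the trace theorem and duality, $\|\la x\ra^{-\sigma}\Gamma^*\phi\|\lesssim\|\phi\|_{H^{1/2-\sigma}(\Sigma)}$. Hence
\[
\cN_{\la x\ra^{-\sigma}}(\lambda)\lesssim1+\sup_\ell\frac{\la\ell\ra^{1-2\sigma}}{c_\ell(\delta)+\lambda}\lesssim\lambda^{-1}L^{1-2\sigma}.
\]
Similarly,
\[
\cN_{\mathbf 1_{B_r}}(\lambda)\lesssim1+\sup_\ell\frac{c_\ell(r)}{c_\ell(\delta)+\lambda}\lesssim e^{CL}.
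\]
Proposition~\ref{prop:N} now yields \eqref{compact} and the upper bound in \eqref{loglog}.

\emph{Lower bound.} Let $\ell=\lceil3\log|t|/\log\log|t|\rceil$. Fix $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$ and $\theta(0)=1$, and define
\[
\hat f(\xi)=\theta\big(\ell(|\xi|-1)\big)Y_\ell(\xi/|\xi|).
\]
For large $|t|$ we have $\chi(H_0)f=f$, $\|f\|\lesssim1$ and $\|f\|^2_{L^{2,\sigma}}\lesssim\ell^{2\sigma-1}$. Stationary phase in $|\xi|$ gives
\[
|\la e^{-itH_0}f,f\ra|=c|t|^{-1/2}+O(\ell^C|t|^{-3/2}),\qquad c>0 .
\]

The function $e^{-i\tau H_0}f$ has angular degree $\ell$ and frequencies $|\xi|\le2$. Since $V$ has compact support, the power series of $J_\nu$ shows that
\[
\sup_{\tau\in\R}\|Ve^{-i\tau H_0}f\|\lesssim C^\ell/\ell!=|t|^{-3+o(1)} .
\]
By Duhamel's formula, $\|(e^{-i\tau H}-e^{-i\tau H_0})f\|\lesssim|\tau|\,|t|^{-3+o(1)}$. Expressing $\chi$ through its Fourier transform, we obtain $\|\cU(t)f-e^{-itH_0}f\|\lesssim|t|^{-1}$. Therefore
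\[
\|\la x\ra^{-\sigma}\cU(t)\la x\ra^{-\sigma}\|\ge\frac{|\la\cU(t)f,f\ra|}{\|f\|^2_{L^{2,\sigma}}}\gtrsim|t|^{-1/2}\ell^{1-2\sigma}.
\]
This proves \eqref{loglog}.\qed

\section{The oscillatory integral estimate}\label{sec6}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Let $\tau=\pi/|t|$. Translation by $\tau$ changes the sign of $e^{-itE}$, so
\[
2\Big|\int e^{-itE}F(E)\,dE\Big|\le\int|F(E+\tau)-F(E)|\,dE .
\]
The region $d\le2\tau$ contributes at most $2\int_{d\le3\tau}d^{-1/2}\,dE\lesssim\tau^{1/2}$. The region $d>2\tau$ contributes at most
\[
\tau\int_{d>2\tau}d^{-3/2}\,dE+\tau^{1/2}\|q\|_{L^1}\lesssim\tau^{1/2}(1+\|q\|_{L^1}).\qedhere
\]
\end{proof}

\end{document}
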